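\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\kT}{\kappa_{\rm Tx}}
\newcommand{\kR}{\kappa_{\rm Rx}}
\newcommand{\muT}{\mu_{\rm Tx}}
\newcommand{\muR}{\mu_{\rm Rx}}
\newcommand{\muS}{\mu_\Sigma}
\newcommand{\pim}{\pi_{\max}}
\newcommand{\MG}{\mathsf{S}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\s}[1]{\mathcal{#1}}

\begin{document}
\title{Conferencing in Interference Networks with Cycles:\\ Effect of Rounds Beyond the Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many conferencing rounds an interference network can put to use once every node can already reach every other node. Rate-limited links connect the transmitters in a ring, and likewise the receivers. For almost all three-user Gaussian interference channels, we determine the per-user multiplexing gain (MG) for all conferencing prelogs and all numbers of rounds at both sides. We do the same for Wyner's circular soft-handoff network of any size, whenever the numbers of rounds are at least the diameter. For the fully connected $K$-user channel, we determine the per-user MG with unlimited rounds.

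In the three-user channel with conferencing at one side, full MG in $\kappa$ rounds requires a prelog of exactly $\kappa/(2\kappa-1)$. Every additional round therefore saves rate, although all nodes are neighbours. In the fully connected $K$-user channel, a bounded number of rounds is optimal for all prelogs if and only if $K$ is even. For odd $K$, our upper and lower bounds on the prelog needed for full MG differ by a shift of $(K-3)/2$ rounds.
\end{abstract}

\section{Introduction}

Conferencing lets the transmitters or the receivers of a network exchange information over dedicated links of limited rate. Each round of a conference adds latency, so one would like to know how rounds can be traded against link rate. This paper determines that tradeoff for several interference networks whose conferencing links form a cycle.

With two users, a short conference is enough. Willems \cite{willems} proved that one round is optimal for the multi-access channel. Wang and Tse \cite{wangtse} proved that two rounds between the receivers come within a constant gap of the capacity region of the Gaussian interference channel.

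Wigger, Timo and Shamai \cite{wts} quantified the effect of the number of rounds in the soft-handoff version of Wyner's model \cite{wyner}, where the users lie on an arbitrarily long line. The journal version of their paper gives the exact per-user multiplexing gain (MG). One round suffices at small prelogs, and every further round helps at large prelogs. On the line, a further round helps because it carries information one node further. This leaves open what rounds are worth when distance is no obstacle.

The first test case is the three-user Gaussian interference channel, in which all nodes are neighbours. Central processing attains full MG there with two rounds and prelog $2/3$ per link. Ntranos, Maddah-Ali and Caire \cite{ntranos} lowered the prelog to the optimal value $1/2$ by \emph{cooperation alignment}, a scheme whose number of rounds grows without bound. As far as we know, it was open whether this growth is necessary, and what a given number of rounds can achieve. For $K$ users with links between all pairs, Kananian, Maddah-Ali and Khalaj \cite{kananian} showed that central processing, time-shared with interference alignment, is optimal when $K$ is even. Annapureddy, El Gamal and Veeravalli \cite{aev} studied cooperation among cyclically consecutive nodes without rate limits. In source coding for function computation, Ma and Ishwar \cite{maishwar} showed that long interactions can save rate.

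We take the conferencing model of \cite{wts}, close the line of links into a ring, and keep the number $K$ of users fixed. We obtain:
\begin{itemize}
\item the exact per-user MG of almost every three-user interference channel, for all prelogs and all numbers of transmitter and receiver rounds (Theorem~\ref{thm:exact});
\item the exact per-user MG of the circular soft-handoff network, for every $K$, once the numbers of rounds reach the diameter (also Theorem~\ref{thm:exact});
\item the exact per-user MG of almost every fully connected $K$-user channel with unlimited rounds (Theorem~\ref{thm:unlimited}); and
\item a dichotomy for these channels: boundedly many rounds suffice for all prelogs when $K$ is even, and not when $K$ is odd (Corollary~\ref{cor:parity}).
\end{itemize}
To our knowledge, these are the first results showing that the MG of a fixed Gaussian network can keep increasing with the number of rounds forever.

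Our converse uses a cut that moves with time. It combines the genie argument of \cite{lapidoth,wts} with the time-expanded graphs of network coding \cite{acly}. The cut advances during the busiest rounds, and so avoids paying for them.

Our schemes rest on the observation that, in suitable coordinates, the three-user channel has the structure of a soft-handoff ring. We split its signals into levels, so that a trip around the ring ends on a new level. The ring then behaves like a long line, and a new inversion lemma lets us divide a protocol on this line between receivers and transmitters. Signalling along monomials in the gains is due to \cite{cj,motahari}. Resolving the monomials successively appears in \cite{niesen}, and passing aligned combinations around the three-cycle is the idea of \cite{ntranos}.

\subsection{Notation}
User indices are taken modulo $K$, and $m:=\lfloor K/2\rfloor$ is the diameter of the ring. An \emph{arc} is a set of cyclically consecutive indices. For sets $\s A,\s B$ of indices, $\s A^c$ is the complement, $Y_{\s A}:=(Y_k)_{k\in\s A}$, and $\Hm_{\s A,\s B}$ is the submatrix of $\Hm$ with rows $\s A$ and columns $\s B$.

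\subsection{Organisation of Paper}
Section~\ref{sec:setup} defines the problem and Section~\ref{sec:main} states the results. Sections~\ref{sec:exact} and~\ref{sec:full} present the schemes, and Section~\ref{sec:converse} proves the converse. The appendix turns the noiseless schemes into codes.

\section{Problem Setup}\label{sec:setup}

\subsection{Channel Model and Transmit Power Constraint}
There are $K\ge3$ single-antenna transmitter--receiver pairs. Over $n$ channel uses, receiver $k$ observes
\begin{equation}
Y_k^n=\sum_{j=1}^K h_{kj}X_j^n+Z_k^n .
\end{equation}
The real matrix $\Hm=(h_{kj})$ is fixed and known to all, the noises are independent standard Gaussians, and $\|X_k^n\|^2\le nP$. Transmitter $k$ has a uniform message $M_k$ of rate $R_k$ for receiver $k$. The messages are independent. We consider two classes of networks.
\begin{itemize}
\item In a \emph{generic fully connected network}, the $K^2$ gains are algebraically independent over $\QQ$. This holds for Lebesgue-almost every $\Hm$.
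\item In a \emph{circular soft-handoff network}, $Y_k^n=X_k^n+\alpha_kX_{k-1}^n+Z_k^n$ for all $k$, and $\alpha_1\cdots\alpha_K$ is transcendental.
\end{itemize}

\subsection{Conferencing and Communications Phases}
Transmitter $k$ has a directed noiseless link to each of the transmitters $k\pm1$, and receiver $k$ has one to each of the receivers $k\pm1$. For $K=3$, all pairs are linked.

The transmitters first conference for $\kT\ge1$ rounds. In each round, a transmitter sends on each of its links a function of its message and of what it received in earlier rounds. It then computes $X_k^n$ from all that it knows. After observing their outputs, the receivers conference in the same way for $\kR\ge1$ rounds, and then decode.

The rates of the messages on one directed link, summed over the rounds, may not exceed
\[
R_{\rm Tx}:=\frac{\muT}{2}\log(1+P)\qquad\text{or}\qquad R_{\rm Rx}:=\frac{\muR}{2}\log(1+P),
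\]
respectively. A code may divide this budget among the rounds in any way. Conferencing is \emph{one-sided} if $\muT=0$ or $\muR=0$. We then write $\mu$ and $\kappa$ for the parameters of the active side. The number of rounds of the other side is immaterial.

\subsection{Sum Capacity and Per-User Multiplexing Gain}
The sum capacity $\mathsf C_\Sigma(P)$ is the supremum of $\sum_kR_k$ over the rate tuples achievable with vanishing error probability.

\begin{definition}
The \emph{per-user MG} is
\[
\MG:=\limsup_{P\to\infty}\frac{\mathsf C_\Sigma(P)}{K\cdot\frac12\log P}.
\]
We write $\MG_\infty$ when the numbers of rounds are unrestricted, and we call $\MG=1$ \emph{full MG}.
\end{definition}

The results depend on
\[
\muS:=\muT+\muR,\qquad \pi_{\rm Tx}:=\frac{\muT}{\kT},\qquad \pi_{\rm Rx}:=\frac{\muR}{\kR},\qquad \pim:=\max\{\pi_{\rm Tx},\pi_{\rm Rx}\}.
\]

\section{Main Results}\label{sec:main}

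\subsection{Converse: Conferencing with Finite Rounds}

\begin{theorem}\label{thm:converse}
Take any $b\in\{1,\dots,m\}$ for a generic fully connected network, and $b=1$ for a circular soft-handoff network. Then
\begin{equation}\label{eq:static}
\MG\le\MG_\infty\le\min\Big\{1,\ \frac12+\frac{\muS}{b}\Big\}.
\end{equation}
If $2\min\{\kT,\kR\}\ge K-2b$, then also
\begin{equation}\label{eq:moving}
\MG\le\frac{K-b+2\muS-(K-2b)\pim}{K}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:converse}.
\end{IEEEproof}

Bound \eqref{eq:static} is of the type found in \cite{ntranos,kananian,wts}. Bound \eqref{eq:moving} is the one that detects rounds beyond the diameter.

\subsection{Achievability: Conferencing with Finite Rounds}

Our main theorem says that the bounds for $b=1$ are tight.

\begin{theorem}\label{thm:exact}
For every generic three-user network, all $\kT,\kR\ge1$ and all $\muT,\muR\ge0$,
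\begin{equation}\label{eq:three}
\MG=\min\Big\{\frac12+\muS,\ \ \frac{2+2\muS-\pim}{3},\ \ 1\Big\}.
\end{equation}
For every circular soft-handoff network, all $\kT,\kR\ge m$ and all $\muT,\muR\ge0$,
\begin{equation}\label{eq:ring}
\MG=\min\Big\{\frac12+\muS,\ \ \frac{K-1+2\muS-(K-2)\pim}{K},\ \ 1\Big\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The converse is Theorem~\ref{thm:converse} with $b=1$. Achievability is proved in Section~\ref{sec:exact}.
\end{IEEEproof}

For larger fully connected networks, define
\[
\eta(\kappa):=\begin{cases}1,&K\text{ even and }\kappa\ge K,\\[2pt] 1-\dfrac{1}{2(\kappa-m+1)},&K\text{ odd and }\kappa\ge K-2.\end{cases}
\]

\begin{theorem}\label{thm:full}
For every generic fully connected network, whenever $\eta(\kT)$ and $\eta(\kR)$ are defined,
\begin{equation}
\MG\ge\min\Big\{1,\ \frac12+\frac{\eta(\kT)\muT+\eta(\kR)\muR}{m}\Big\}.
\end{equation}
\end{theorem}
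\begin{IEEEproof}
See Section~\ref{sec:full}.
\end{IEEEproof}

\subsection{Conferencing with Unlimited Number of Rounds}

\begin{theorem}\label{thm:unlimited}
Every generic fully connected network has
\begin{equation}
\MG_\infty=\min\Big\{1,\ \frac12+\frac{\muS}{\lfloor K/2\rfloor}\Big\}.
\end{equation}
Every circular soft-handoff network has $\MG_\infty=\min\{1,\frac12+\muS\}$.
\end{theorem}
\begin{IEEEproof}
The upper bounds are \eqref{eq:static} with $b=m$ and $b=1$. For the lower bounds, let $\kT,\kR\to\infty$ in Theorems~\ref{thm:full} and~\ref{thm:exact}.
\end{IEEEproof}

For $K=3$ and one-sided conferencing, this is the formula of \cite{ntranos}.

\subsection{Discussion and Corollaries}

\begin{example}
Take a generic three-user network with one-sided conferencing. Formula \eqref{eq:three} is piecewise linear in $\mu$, with the following values.
\begin{center}
\begin{tabular}{l|ccccc}
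number of rounds & 1 & 2 & 3 & 4 & $\kappa$\\\hline
largest $\mu$ with $\MG=\frac12+\mu$ & $1/4$ & $1/3$ & $3/8$ & $2/5$ & $\kappa/(2\kappa+2)$\\
$\MG$ at $\mu=\frac12$ & $5/6$ & $11/12$ & $17/18$ & $23/24$ & $1-1/(6\kappa)$\\
smallest $\mu$ with $\MG=1$ & $1$ & $2/3$ & $3/5$ & $4/7$ & $\kappa/(2\kappa-1)$
\end{tabular}
\end{center}
The last row starts with the exchange of all signals and with central processing, and it tends to the prelog of cooperation alignment. By the middle row, no fixed number of rounds stays within a constant gap of the unlimited-round sum capacity. This differs from the two-user case \cite{wangtse}.
\end{example}

Comparing the three terms in Theorem~\ref{thm:exact} shows exactly when the limit on the rounds costs nothing.

\begin{corollary}\label{cor:enough}
Under the assumptions of Theorem~\ref{thm:exact}, $\MG=\MG_\infty$ if and only if
\[
2\muS+2\pim\le1\qquad\text{or}\qquad 2\muS-(K-2)\pim\ge1 .
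\]
\end{corollary}

The first condition is the small-prelog region found for the line in \cite[Cor.~1]{wts}. The second has no counterpart on the infinite line. The number of rounds needed to meet either condition diverges as $\muS\to1/2$, and at $\muS=1/2$ neither can be met.

\begin{corollary}\label{cor:parity}
Consider a generic fully connected network.
\begin{enumerate}
\item If $K$ is even and $\kT,\kR\ge K$, then $\MG=\MG_\infty$ for all prelogs.
\item If $K$ is odd and $\muS=m/2$, then $\MG\le1-\pim/K<1=\MG_\infty$ for all finite $\kT,\kR$.
\item If $K$ is odd, conferencing is one-sided and $\kappa\ge K-2$, then the smallest prelog $\mu^*(\kappa)$ that gives full MG satisfies
\[
f(\kappa)\le\mu^*(\kappa)\le f(\kappa-m+1),\qquad\text{where }f(\kappa):=\frac{m\kappa}{2\kappa-1}.
\]
In particular, $\mu^*(\kappa)=\frac m2+\frac{m}{4\kappa}+O(\kappa^{-2})$ for fixed $K$.
\end{enumerate}
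\end{corollary}
\begin{IEEEproof}
Combine Theorems~\ref{thm:full} and~\ref{thm:unlimited} with \eqref{eq:moving} for $b=m$.
\end{IEEEproof}

\begin{remark}
The proof of Theorem~\ref{thm:converse} uses only the average of the link rates at each side. All results therefore remain true when only the total load of each side is constrained, as in \cite{ntranos,kananian}.
\end{remark}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

\subsection{Overview}
We time-share two schemes. Scheme~A leaves one signal level empty, and the empty level provides a starting point for interference cancellation. Scheme~B fills all levels and spends its first $m$ rounds computing a starting point. Both continue with the same exchange step. We describe them for the noiseless outputs $\bar Y_k:=\sum_jh_{kj}X_j$ of a single channel use. Multiplying inputs and outputs by nonzero constants does not change the MG, so we do this freely.

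\subsection{Linear Schemes and Inversion Protocols}\label{sec:linear}

Let $\FF\subseteq\KK\subseteq\mathbb R$ be fields such that $N:=[\KK:\FF]$ is finite and $\KK$ contains the gains. A \emph{symbol} is an element of $\FF$.

In a \emph{linear scheme with $d$ streams}, each transmitter has $d$ source symbols. The transmitters exchange symbols and form inputs $X_k\in\KK$. The receivers observe $\bar Y_k\in\KK$, exchange symbols, and recover their own source symbols. All operations are $\FF$-linear.

\begin{lemma}\label{lem:codes}
Given a linear scheme with $d$ streams, every user can simultaneously achieve MG $d/N$ over the Gaussian network with the same numbers of rounds. A link that carries $e$ symbols in the scheme needs prelog $e/N$.
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

The next lemma lets us design both conferences at once.

\begin{lemma}[Inversion]\label{lem:split}
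Let $\s X\subseteq\KK$ be an $\FF$-subspace of dimension $d$. Consider an $\FF$-linear protocol on the ring in which node $k$
\begin{enumerate}
\item starts with $\bar Y_k$ and takes part in $r$ rounds;
\item retains $d$ symbols and erases everything else; and
\item takes part in $t$ more rounds and outputs an element of $\s X$.
\end{enumerate}
Suppose that each node $k$ outputs $X_k$ whenever $(X_1,\dots,X_K)\in\s X^K$. Then there is a linear scheme with $d$ streams in which the receivers run the first $r$ rounds and the transmitters run the last $t$ rounds.
\end{lemma}
\begin{IEEEproof}
Let $U:\KK^K\to\FF^{dK}$ map the initial values to the retained symbols. Let $V:\FF^{dK}\to\s X^K$ map the retained symbols to the outputs. By assumption, $VU\Hm$ is the identity on $\s X^K$. Both $\s X^K$ and $\FF^{dK}$ have dimension $dK$, so $U\Hm V$ is the identity on $\FF^{dK}$. The transmitters apply $V$ to their source symbols, and the receivers apply $U$.
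\end{IEEEproof}

We use the following fields. Let $w$ be a real number that is transcendental over a subfield $\KK_0$ of $\mathbb R$. For $N\ge1$, put
\begin{equation}\label{eq:fields}
\KK=\KK_0(w),\qquad\FF=\KK_0(w^N).
\end{equation}
Then $1,w,\dots,w^{N-1}$ is a basis of $\KK$ over $\FF$. For $x\in\KK$ and any integer $l$, define the \emph{level} $x[l]\in\FF$ as the coefficient of $1$ in $w^{-l}x$. Levels are $\FF$-linear in $x$, and
\begin{equation}\label{eq:levels}
x=\sum_{l=0}^{N-1}x[l]\,w^l,\qquad (wx)[l]=x[l-1],\qquad x[l+N]=w^{-N}x[l].
\end{equation}
Hence any $N$ consecutive levels determine $x$.

\subsection{A Common Form of the Two Networks}

\begin{lemma}\label{lem:form}
Consider either network of Theorem~\ref{thm:exact}. After rescaling the inputs and outputs, there are linear coordinates $\xi_1,\dots,\xi_K$ on the input space such that
\begin{equation}\label{eq:form}
X_k=\xi_k+c_k\xi_{k-1},\qquad\bar Y_k=\xi_k+a_kw\,\xi_{k-1},
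\end{equation}
where $a_k\in\{\pm1\}$ and $w$ is transcendental over $\KK_0:=\QQ(c_1,\dots,c_K)$.
\end{lemma}
\begin{IEEEproof}
In the soft-handoff network, rescale $X_k$ and $\bar Y_k$ by a common factor for each $k$, so that all $|\alpha_k|$ become $w:=|\alpha_1\cdots\alpha_K|^{1/K}$. Take $c_k=0$.

In the three-user network, consider the input vectors
\[
\nu_1=(0,h_{13},-h_{12}),\qquad \nu_2=(-h_{23},0,h_{21}),\qquad \nu_3=(h_{32},-h_{31},0).
\]
Both $X_k$ and $\bar Y_k$ vanish at $\nu_k$. The three vectors have determinant $h_{13}h_{32}h_{21}-h_{12}h_{23}h_{31}\ne0$, so we can write the input as $\sum_k\xi_k\nu_{k-1}$. Then $X_k$ and $\bar Y_k$ depend only on $\xi_k$ and $\xi_{k-1}$. Up to sign, their coefficients are gains or $2\times2$ minors of $\Hm$, and hence are nonzero.

Rescale the $\nu_k$ so that the ratio of the two coefficients in $\bar Y_k$ is the same for all $k$. This common ratio $w$ is the real cube root of the product of the original ratios. Rescaling $X_k$ and $\bar Y_k$ then gives \eqref{eq:form} with $a_k=1$.

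The original gains are rational functions of $c_1,c_2,c_3,w$ and five scale factors, since one of the six factors can be normalised to $1$. The nine gains are algebraically independent, so these nine numbers are as well.
\end{IEEEproof}

With the fields \eqref{eq:fields}, equation \eqref{eq:form} becomes
\begin{equation}\label{eq:levelform}
X_k[l]=\xi_k[l]+c_k\xi_{k-1}[l],\qquad\bar Y_k[l]=\xi_k[l]+a_k\xi_{k-1}[l-1].
\end{equation}

\subsection{The Exchange Step}
Let $q-p$ be even and nonnegative. We say that the ring is in \emph{state $(p,q)$} if every node $k$ knows $\xi_k[p]$ and $\xi_{k-1}[q]$, in addition to $\bar Y_k$.

\begin{lemma}\label{lem:exchange}
From state $(p,q)$, every node $k$ can obtain $X_k[p],\dots,X_k[q]$ in $(q-p)/2$ rounds, with one symbol per round on each directed link. Before the first round and after each round, $q-p+1$ symbols per node suffice to complete this task.
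\end{lemma}
\begin{IEEEproof}
If $p=q$, the node computes $X_k[p]$ from \eqref{eq:levelform} and retains only this symbol.

If $p<q$, node $k$ sends $\xi_k[p]$ to node $k+1$ and $\xi_{k-1}[q]$ to node $k-1$. It receives $\xi_{k-1}[p]$ and $\xi_k[q]$. From these it computes $X_k[p]$ and $X_k[q]$, as well as
\begin{equation}\label{eq:update}
\xi_k[p+1]=\bar Y_k[p+1]-a_k\xi_{k-1}[p],\qquad
\xi_{k-1}[q-1]=a_k^{-1}\big(\bar Y_k[q]-\xi_k[q]\big).
\end{equation}
The ring is now in state $(p+1,q-1)$, and we repeat.

To count the memory, let $p<q$ and $l=(p+q)/2$. The remaining rounds use the two known levels of $\xi_k$ and $\xi_{k-1}$, and the $q-p$ symbols $\bar Y_k[p+1],\dots,\bar Y_k[q]$. The two middle symbols $\bar Y_k[l]$ and $\bar Y_k[l+1]$ are used only in the last update, to form $X_k[l]$. They enter only through the combination $\bar Y_k[l]+c_ka_k^{-1}\bar Y_k[l+1]$. So $q-p+1$ symbols suffice. Each round lowers this count by two and produces two levels of $X_k$, which leaves the total unchanged.
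\end{IEEEproof}

In both schemes below there are $t$ Tx-rounds and $r$ Rx-rounds, and $s:=t+r$. Each directed link carries one symbol per round.

\subsection{Scheme A: One Empty Level}
Let $t,r\ge0$ and take
\[
N=2s+2,\qquad d=2s+1,\qquad \s X=\operatorname{span}_\FF\{1,w,\dots,w^{2s}\}.
\]
The change of coordinates from the inputs to the $\xi_k$ is defined over $\KK_0\subseteq\FF$. So if all $X_k$ lie in $\s X$, then all $\xi_k$ do too. This means $\xi_k[2s+1]=0$ and, by \eqref{eq:levels}, $\xi_k[-1]=0$. Therefore
\[
\bar Y_k[0]=\xi_k[0],\qquad\bar Y_k[2s+1]=a_k\xi_{k-1}[2s].
\]
The ring is in state $(0,2s)$ before any communication. By Lemma~\ref{lem:exchange}, each node obtains $X_k$ in $s$ rounds and needs to retain only $d$ symbols after round $r$. Lemma~\ref{lem:split} gives a linear scheme. For $s=0$ it achieves MG $1/2$ without conferencing.

\subsection{Scheme B: No Empty Level}
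Let $s\ge m$, and let either $r=0$ or $r\ge m$. Take
\[
N=d=2s+2-K,\qquad\s X=\KK .
\]
The map from $(\xi_k)$ to $(\bar Y_k)$ has determinant $1-(-w)^Ka_1\cdots a_K\ne0$. So each $\xi_k$ is a $\KK$-linear combination of the outputs. Each level $\xi_k[l]$ is therefore a sum of $K$ symbols, one of which can be computed at each node. In the first $m$ rounds the nodes accumulate such sums, for all $k$ in parallel.

\emph{Case $K=2m+1$.} One partial sum for $\xi_k[1]$ travels from node $k-m$ up to node $k$, and another travels from node $k+m$ down to node $k$. Each node on the way adds its term. After $m$ rounds, node $k$ knows $\xi_k[1]$. It obtains $\xi_{k-1}[0]$ from $\bar Y_k[1]$, and then $\xi_{k-1}[N]$ from \eqref{eq:levels}. The ring is in state $(1,N)$, where $N-1=2(s-m)$.

\emph{Case $K=2m$.} One partial sum for $\xi_k[0]$ collects the terms of nodes $k-m+1,\dots,k$ and arrives at node $k+1$. Another collects the terms of nodes $k+m,\dots,k+1$ and arrives at node $k$. After $m$ rounds, nodes $k$ and $k+1$ both know the two partial sums. Thus node $k$ knows $\xi_k[0]$ and $\xi_{k-1}[0]$. It computes $X_k[0]$, $\xi_k[1]$ and $\xi_{k-1}[-1]$ from \eqref{eq:levelform}, and then $\xi_{k-1}[N-1]$ from \eqref{eq:levels}. The ring is in state $(1,N-1)$, where $N-2=2(s-m)$.

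In both cases each directed link carries one symbol in each of the first $m$ rounds. By Lemma~\ref{lem:exchange}, the remaining $s-m$ rounds complete $N$ consecutive levels of $X_k$. If $r\ge m$, the same lemma shows that a node needs to retain only $N$ symbols after round $r$. If $r=0$, it retains $\bar Y_k$, which also consists of $N$ symbols. Lemma~\ref{lem:split} again gives a linear scheme.

\subsection{Analysis of Overall Scheme}
We say that a scheme has \emph{weight} $\omega$ if it occupies a fraction $\omega N$ of the channel uses. By Lemma~\ref{lem:codes}, it then contributes MG $\omega d$ and uses prelogs $\omega t$ and $\omega r$. The conferences of time-shared schemes run simultaneously.

Suppose that $\pi_{\rm Tx}\ge\pi_{\rm Rx}$. Give weight $\pi_{\rm Rx}$ to the choice $(t,r)=(\kT,\kR)$, and weight $\pi_{\rm Tx}-\pi_{\rm Rx}$ to the choice $(\kT,0)$. (In the opposite case, give weight $\pi_{\rm Tx}$ to $(\kT,\kR)$ and weight $\pi_{\rm Rx}-\pi_{\rm Tx}$ to $(0,\kR)$.) The total weight is $\pim$, and the prelogs used are exactly $\muT$ and $\muR$. Since $\kT,\kR\ge m$, both schemes are available for each choice.

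For each choice, assign a fraction $x$ of its weight to Scheme~B and the rest to Scheme~A. The fraction of time used is
\[
\tau(x)=2\muS+2\pim-K\pim x,
\]
and every user obtains MG $\tau(x)-\pim(1-x)$. There are three cases.
\begin{enumerate}
\item If $\tau(0)\le1$, take $x=0$ and fill the remaining time with Scheme~A for $s=0$. The MG is
\[
\tau(0)-\pim+\frac{1-\tau(0)}2=\frac12+\muS .
\]
\item If $\tau(1)\le1<\tau(0)$, choose $x$ with $\tau(x)=1$. The MG is
\[
1-\pim+\frac{2\muS+2\pim-1}{K}=\frac{K-1+2\muS-(K-2)\pim}{K}.
\]
\item If $\tau(1)>1$, take $x=1$ and divide all weights by $\tau(1)$. The MG is $1$.
\end{enumerate}
In each case we achieve one of the three terms of \eqref{eq:ring}, which for $K=3$ is \eqref{eq:three}. This proves Theorem~\ref{thm:exact}.

\section{Proof of Theorem~\ref{thm:full}}\label{sec:full}

\subsection{Overview}
We construct protocols with at most $\kappa$ rounds in which node $k$ computes $X_k$ from the outputs $\bar Y_1,\dots,\bar Y_K$, using prelog $m/(2\eta(\kappa))$. Apply Lemma~\ref{lem:split} with $\s X=\KK$ and with $t=0$ or $r=0$. It shows that either side alone can then achieve full MG.

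Without conferencing, MG $1/2$ is achievable by interference alignment \cite{cj,motahari}. In our terms, choose $w$ transcendental over the gains. Let $\KK_0$ be generated by the cross gains and the numbers $h_{kk}/w$, so that $w$ is transcendental over $\KK_0$, and take $N=2$. If all $X_k\in\FF$, then $\bar Y_k[1]=(h_{kk}/w)X_k$.

Now use the Tx-scheme for a fraction $2\eta(\kT)\muT/m$ of the time, the Rx-scheme for a fraction $2\eta(\kR)\muR/m$, and interference alignment for the rest. If the two fractions add up to more than one, scale them down. This gives Theorem~\ref{thm:full}.

\subsection{Even Number of Users}
Let $K=2m$ and $\FF=\KK=\QQ(\Hm)$. We use central processing, as in \cite{ntranos,kananian}. All outputs are sent to one node along shortest paths. That node applies $\Hm^{-1}$ and returns each $X_k$ along the same path. This takes $K$ rounds. The distances to the centre add up to $m^2$, so there are $m^2$ link uses in each direction around the ring. Time-sharing over the $K$ centres gives prelog $m^2/K=m/2$.

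\subsection{Odd Number of Users}
Let $K=2m+1$, and put
\[
\ell:=\kappa-m\ge m-1,\qquad N:=2\ell+1 .
\]

\subsubsection{Unrolling the ring}
The entries of $\Hm^{-1}$ are algebraically independent. Choose a real $w$ that is transcendental over them, and define $g_{kj}$ by
\[
(\Hm^{-1})_{k,k-l}=w^l g_{k,k-l},\qquad l=0,\dots,K-1 .
\]
The $g_{kj}$ and $w$ are then algebraically independent. Let $\KK_0$ be generated by the $g_{kj}$, and use the fields \eqref{eq:fields}.

Fix a centre $k$. For every integer $i$, let \emph{position} $i$ be node $k+i$, and set
\[
x_i:=X_{k+i}[i],\qquad y_i:=\bar Y_{k+i}[i],\qquad\gamma_{ij}:=g_{k+i,k+j}.
\]
By \eqref{eq:levels},
\begin{equation}\label{eq:band}
x_i=\sum_{l=0}^{K-1}\gamma_{i,i-l}\,y_{i-l}.
\end{equation}
Positions $i$ and $i-K$ are the same node, so position $i$ knows both $y_i$ and $y_{i-K}$. We will deliver $x_i$ to position $i$ for all $|i|\le\ell$. Doing so for all $K$ centres in parallel gives every node the levels $-\ell,\dots,\ell$ of its $X$, and hence all of it.

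\subsubsection{A state of dimension $m$}
The next lemma is a low-rank completion of the band in \eqref{eq:band}.

\begin{lemma}\label{lem:completion}
On any finite range of indices there are vectors $u_i,v_j\in\FF^m$ such that
\[
u_i^{\mathsf T}v_j=\gamma_{ij}\qquad\text{whenever }1\le i-j\le2m,
\]
and any $m$ consecutive $u_i$ form a basis.
\end{lemma}
\begin{IEEEproof}
Every $m\times m$ block of $(\gamma_{ij})$ with consecutive rows and columns is invertible, because its entries are algebraically independent.

Suppose that $v_{j-m+1},\dots,v_j$ and $u_{j+1},\dots,u_{j+m}$ satisfy the $m^2$ equations that relate them. Both families are then bases. Define $u_{j+m+1}$ by its $m$ equations with $v_{j-m+1},\dots,v_j$. Now $u_{j+2},\dots,u_{j+m+1}$ is a basis, since its products with these $v$'s form an invertible block. Define $v_{j+1}$ by its $m$ equations with this basis. The supposition now holds for $j+1$.

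Start far to the left of the given range, with the $v$'s equal to the standard basis and the $u$'s equal to the rows of the corresponding block. The equations with $m<i-j\le2m$ are imposed when $u_i$ is defined. Those with $1\le i-j\le m$ are imposed when $v_j$ is defined.
\end{IEEEproof}

Define the state $\zeta_i:=\sum_{l=0}^{K-1}v_{i-l}\,y_{i-l}\in\FF^m$. Then
\begin{equation}\label{eq:state}
\zeta_i=\zeta_{i-1}+v_iy_i-v_{i-K}\,y_{i-K},\qquad
x_i=u_i^{\mathsf T}(\zeta_i-v_iy_i)+\gamma_{ii}y_i .
\end{equation}
So for any vector $u$, position $i$ can convert $u^{\mathsf T}\zeta_{i-1}$ into $u^{\mathsf T}\zeta_i$ and back. It can compute $x_i$ from $u_i^{\mathsf T}\zeta_i$.

\subsubsection{The protocol}
The symbols $y_{-1},\dots,y_{-(K-1)}$ are held by the $K-1$ nodes other than the centre, one each. In rounds $1,\dots,m$ they are forwarded to the centre along shortest paths. The centre then knows $\zeta_0$, $\zeta_{-1}$ and $x_0$.

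In round $m+i$, for $i=1,\dots,\ell$, position $i-1$ sends to position $i$ the symbols
\[
u_j^{\mathsf T}\zeta_{i-1},\qquad i\le j\le\min\{\ell,\ i+m-1\}.
\]
If position $i$ receives $m$ symbols, it learns all of $\zeta_{i-1}$. Otherwise it receives $u_j^{\mathsf T}\zeta_{i-1}$ for every $j$ with $i\le j\le\ell$. In either case, \eqref{eq:state} lets it compute $x_i$ and its own message for the next round.

In the same round, position $-i+1$ sends to position $-i$ the symbols $u_{-j}^{\mathsf T}\zeta_{-i}$, for the same values of $j$. The same argument shows that position $-i$ obtains $x_{-i}$ and can continue.

\subsubsection{Analysis}
The protocol has $m+\ell=\kappa$ rounds. Since $\ell\ge m-1$, the number of link uses in each direction around the ring is
\[
\frac{m(m+1)}2+\sum_{i=1}^{\ell}\min\{m,i\}=\frac{m(m+1)}2+m\ell-\frac{m(m-1)}2=m(\ell+1).
\]
With all $K$ centres running in parallel, every directed link carries $m(\ell+1)$ symbols. By Lemma~\ref{lem:codes}, the prelog is
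\[
\frac{m(\ell+1)}{2\ell+1}=\frac{m}{2\eta(\kappa)}.
\]
This completes the proof of Theorem~\ref{thm:full}.

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

Fix $P$ and a sequence of codes with vanishing error probability. Terms that vanish along this sequence are denoted by $\epsilon_n$, and $c$ denotes a constant that depends only on $\Hm$.

\subsection{A Reconstruction Inequality}

\begin{lemma}\label{lem:recon}
Let $\Hm_{\s A,\s B}$ be square and invertible. For every set $\s S$ of users,
\begin{equation}\label{eq:recon}
\sum_{k\in\s S}R_k\le\frac{|\s A|}2\log(1+P)+\frac1nH\big(X^n_{\s B^c}\,\big|\,Y^n_{\s A},M_{\s S^c}\big)+c+\epsilon_n .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\mathbf Y$ and $\mathbf Z$ collect all outputs and all noises. Every decision is a function of $\mathbf Y$, so Fano's inequality gives
\[
n\sum_{k\in\s S}R_k\le I(M_{\s S};\mathbf Y\mid M_{\s S^c})+n\epsilon_n=h(\mathbf Y\mid M_{\s S^c})-h(\mathbf Z)+n\epsilon_n .
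\]
The inputs are discrete, being functions of the messages. Hence
\[
h(\mathbf Y\mid M_{\s S^c})\le h(Y^n_{\s A})+H\big(X^n_{\s B^c}\mid Y^n_{\s A},M_{\s S^c}\big)+h\big(Y^n_{\s A^c}\mid Y^n_{\s A},X^n_{\s B^c}\big).
\]
The power constraint bounds the first term by $\frac{n|\s A|}2\log(1+P)+nc$. For the last term, note that
\[
Y^n_{\s A^c}-\Hm_{\s A^c,\s B}\Hm_{\s A,\s B}^{-1}Y^n_{\s A}
\]
is a function of $X^n_{\s B^c}$ plus Gaussian noise whose covariance depends only on $\Hm$. So the last term is at most $nc$.
\end{IEEEproof}

Taking $\s A$, $\s B$ and $\s S$ to be the set of all users gives $\MG_\infty\le1$.

\subsection{A Fixed Cut}
Let $\s A=\{k,\dots,k+b-1\}$, $\s B=\{k-b,\dots,k-1\}$ and $\s S=\s A\cup\s B$. The matrix $\Hm_{\s A,\s B}$ is invertible in both classes of networks.

Let a genie reveal all Rx-messages on the two links that enter $\s A$, and all Tx-messages on the two links that leave $\s B$. From $Y^n_{\s A}$ and the revealed Rx-messages, we can simulate the receivers in $\s A$ and decode $M_{\s A}$. Together with $M_{\s S^c}$, this gives $M_{\s B^c}$. With the revealed Tx-messages, we can then simulate all transmitters outside $\s B$ and obtain $X^n_{\s B^c}$.

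This procedure fails only if the code makes an error. By Fano's inequality, the entropy in \eqref{eq:recon} is at most $n(2R_{\rm Tx}+2R_{\rm Rx}+\epsilon_n)$, whatever the number of rounds. Summing \eqref{eq:recon} over $k$ yields
\[
2b\sum_kR_k\le K(b+2\muS)\cdot\tfrac12\log(1+P)+K(c+\epsilon_n),
\]
which proves \eqref{eq:static}.

\subsection{A Moving Cut}
Number the rounds $j=1,\dots,J$, where $J=\kR+\kT$, with the Rx-rounds first. This is the order in which we will simulate them. Let $\rho(j,\pm)$ be the rate of the round-$j$ message from node $k$ to node $k\pm1$, averaged over $k$. The $2\kT$ values that belong to Tx-rounds add up to at most $2R_{\rm Tx}$. The $2\kR$ values that belong to Rx-rounds add up to at most $2R_{\rm Rx}$.

Consider the side that attains $\pim$. Let $\s J$ consist of the $K-2b$ pairs $(j,\pm)$ of this side with the largest $\rho$. There are enough pairs by the assumption of the theorem. The average of these largest values is at least the average over all pairs of that side. Hence
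\begin{equation}\label{eq:cost}
\sum_{(j,\pm)\notin\s J}\rho(j,\pm)\le\big(2\muS-(K-2b)\pim\big)\cdot\tfrac12\log(1+P).
\end{equation}

Let $\Omega_0$ be an arc of $b$ nodes. Obtain $\Omega_j$ from $\Omega_{j-1}$ by appending the next node in direction $\pm$ for each $(j,\pm)\in\s J$. Then $\Omega_J$ is an arc of $K-b$ nodes. For each $(j,\pm)\notin\s J$, let a genie reveal the round-$j$ message that leaves $\Omega_{j-1}$ in direction $\pm$.

We claim that $Y^n_{\Omega_0^c}$ and the revealed messages let us simulate every node outside $\Omega_j$ up to the end of round $j$. This is true for $j=0$. For the induction step, take a node outside $\Omega_j$ and a message that it receives in round $j$.
\begin{itemize}
\item If the sender lies outside $\Omega_{j-1}$, we can compute the message by the induction hypothesis.
\item If the sender lies in $\Omega_{j-1}$, the corresponding pair is not in $\s J$, since otherwise the recipient would lie in $\Omega_j$. So the message has been revealed.
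\end{itemize}
After round $\kR$, each simulated receiver decodes its message. We hand the result to the transmitter with the same index and continue with the Tx-rounds. Unless the code makes an error, we end with $X^n_{\Omega_J^c}$.

Now apply Lemma~\ref{lem:recon} with $\s A=\Omega_0^c$, $\s B=\Omega_J$ and $\s S$ the set of all users. For a generic network, $\Hm_{\s A,\s B}$ is invertible. For the soft-handoff network we have $b=1$, so $\det\Hm_{\s A,\s B}$ is, up to sign, a cofactor of $\Hm$. It is nonzero, because every entry of $\Hm^{-1}$ is $\pm1$ times a product of $\alpha_k$'s, divided by $\det\Hm\neq0$.

By Fano's inequality, the entropy term in \eqref{eq:recon} is at most the total rate of the revealed messages plus $\epsilon_n$. Averaged over the $K$ rotations of $\Omega_0$, this total rate equals the left side of \eqref{eq:cost}. Therefore
\[
\sum_kR_k\le\big(K-b+2\muS-(K-2b)\pim\big)\cdot\tfrac12\log(1+P)+c+\epsilon_n ,
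\]
which proves \eqref{eq:moving}.

\section{Summary and Conclusion}
We determined how the MG of the three-user Gaussian interference channel depends on the rates and the numbers of rounds of both conferences. We did the same for the circular soft-handoff network with at least $\lfloor K/2\rfloor$ rounds. There are three regimes. At small prelogs, few rounds match unlimited rounds. At large prelogs, few rounds give full MG. In between, the required number of rounds diverges as the total prelog approaches $1/2$.

The cause is the cycle of conferencing links. Interference cancellation around a cycle has no natural starting point. Creating one costs either a signal level or extra conferencing rate, and a longer conference spreads this cost over more symbols. The moving cut shows that no code avoids the cost.

For fully connected networks with $K\ge4$, we found the exact MG with unlimited rounds and showed that the parity of $K$ decides whether boundedly many rounds suffice. The exact MG of these networks remains open for even $K$ with fewer than $K$ rounds, and for odd $K$ with finitely many rounds. All results concern high SNR and gains outside a set of measure zero.

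\appendices
\section{Proof of Lemma~\ref{lem:codes}}

The proof is a form of real interference alignment \cite{motahari}. It superposes many digits, as in \cite{wsv}. Choosing their scales at random removes the need for Diophantine conditions on the gains.

\subsection{Finite Alphabets}
Fix $\epsilon>0$ and a basis of $\KK$ over $\FF$. Each conferencing symbol, and each coordinate of each $\bar Y_k$, is an $\FF$-linear combination of the source symbols. Let the finite set $\s C$ contain $1$ and all coefficients of these combinations.

Let $E_j$ be the additive group generated by the products of $j$ elements of $\s C$. It is free abelian, and its rank $e_j$ satisfies $1\le e_j\le(j+1)^{|\s C|}$. Because the ranks grow at most polynomially, we can fix $j$ with $e_{j+1}\le(1+\epsilon)e_j$.

Fix bases of $E_j$ and $E_{j+1}$. Draw the source symbols from the $L:=Q^{e_j}$ elements of $E_j$ whose coordinates lie in $\{1,\dots,Q\}$. Each of the combinations above then lies in $E_{j+1}$ and has coordinates of size $O(Q)$. So we can fix $Q$ large enough that
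\begin{itemize}
\item each conferencing symbol takes at most $L^{1+2\epsilon}$ values; and
\item the set $\s D$ of all differences between two possible values of the same $\bar Y_k$, for any $k$, has at most $\Delta:=L^{N(1+2\epsilon)}$ elements.
\end{itemize}
Let $\delta>0$ be the smallest absolute value of a nonzero element of $\s D$.

\subsection{Superposition}
In each channel use, run $T$ independent copies of the scheme. Transmitter $k$ sends $\sum_{i=1}^T\lambda_iX_{k,i}$, where $X_{k,i}$ is its input in copy $i$ and the scales $\lambda_i$ are common to all users. Receiver $k$ observes $\sum_i\lambda_i\bar Y_{k,i}$ in noise.

Draw the $\lambda_i$ independently and uniformly from $[0,\Lambda]$, where $\Lambda:=4T\Delta^T/\delta$. For each nonzero $(z_1,\dots,z_T)\in\s D^T$, conditioning on all scales but one gives
\[
\Pr\Big[\Big|\sum_i\lambda_iz_i\Big|\le2T\Big]\le\frac{4T}{\delta\Lambda}=\Delta^{-T}.
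\]
There are fewer than $\Delta^T$ such vectors, so some choice of scales avoids all these events. Fix that choice.

Distinct tuples $(\bar Y_{k,1},\dots,\bar Y_{k,T})$ now produce points more than $2T$ apart. With nearest-point detection, all receivers find their tuples except with a probability $p_T$ that vanishes as $T\to\infty$. They then conference as in the linear scheme. A receiver that computes a symbol outside its alphabet sends a default value instead.

\subsection{Rates}
The inputs have amplitude at most $c'T\Lambda$, where $c'$ does not depend on $T$. Let $T$ be the largest integer with $\max\{c'T\Lambda,\Delta^T\}\le\sqrt P$. The power constraint is then met, and
\[
T\log\Delta\le\tfrac12\log P\le T\log\Delta+O(\log T).
\]
A link that carries $e$ symbols per copy needs rate at most
\[
eT(1+2\epsilon)\log L=\frac eN\,T\log\Delta\le\frac eN\cdot\frac12\log(1+P).
\]
The conferences for all $n$ channel uses run simultaneously, so the numbers of rounds do not change.

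With independent uniform source symbols, each user sees a discrete memoryless channel from its $dT$ symbols to their estimates. The error probability of this channel is at most $p_T$. By Fano's inequality, its mutual information is at least $(1-p_T)\,dT\log L-1$. Independent random outer codes achieve this rate for all users simultaneously. Dividing by $\frac12\log P$ and letting $P\to\infty$ gives MG $d/\big(N(1+2\epsilon)\big)$. Since $\epsilon$ was arbitrary, the lemma follows.

\begin{thebibliography}{99}

\bibitem{willems} F.~M.~J. Willems, ``The discrete memoryless multiple access channel with partially cooperating encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.

\bibitem{wangtse} I.-H. Wang and D.~N.~C. Tse, ``Interference mitigation through limited receiver cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.

\bibitem{wts} M. Wigger, R. Timo and S. Shamai (Shitz), ``Conferencing in Wyner's asymmetric interference network: Effect of number of rounds,'' arXiv:1603.05540, 2016. Journal version: \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, 2017. Numbering refers to the preprint.

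\bibitem{wyner} A.~D. Wyner, ``Shannon-theoretic approach to a Gaussian cellular multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~6, 1994.

\bibitem{ntranos} V. Ntranos, M.~A. Maddah-Ali and G. Caire, ``Cooperation alignment for distributed interference management,'' arXiv:1510.01367, 2015.

\bibitem{kananian} B. Kananian, M.~A. Maddah-Ali and B.~H. Khalaj, ``$K$-user interference channel with backhaul cooperation: DoF vs. backhaul load trade-off,'' arXiv:1807.08646, 2018.

\bibitem{aev} V.~S. Annapureddy, A. El Gamal and V.~V. Veeravalli, ``Degrees of freedom of interference channels with CoMP transmission and reception,'' arXiv:1109.5396, 2011.

\bibitem{maishwar} N. Ma and P. Ishwar, ``Some results on distributed source coding for interactive function computation,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~9, 2011.

\bibitem{lapidoth} A. Lapidoth, N. Levy, S. Shamai (Shitz) and M. Wigger, ``Cognitive Wyner networks with clustered decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.

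\bibitem{acly} R. Ahlswede, N. Cai, S.-Y.~R. Li and R.~W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, 2000.

\bibitem{cj} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{motahari} A.~S. Motahari, S. Oveis-Gharan, M.~A. Maddah-Ali and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{niesen} U. Niesen and P. Whiting, ``The degrees of freedom of compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012.

\bibitem{wsv} Y. Wu, S. Shamai (Shitz) and S. Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, 2015.

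\end{thebibliography}
\end{document}
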